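\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{On shifts of finite type with algebraic structure and their endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group and let $A$ be an alphabet carrying an algebraic structure. We determine when all subshifts of the spaces $(A^d)^G$ that respect this structure are of finite type. For an infinite group $G$ and an arbitrary nontrivial finite algebra $A$, this happens if and only if $A$ has a Mal'cev term, $G$ is Noetherian, and $\F_p[G]$ is Noetherian for every prime $p$ in an explicit set attached to $A$. We also give exact criteria for every finite-dimensional algebra over a field, every compact Lie group, and every algebraic group. In particular, $G$ is of Markov type in the sense of Schmidt if and only if $\Z[G]$ is Noetherian. The case of a vector space is a theorem of Ceccherini-Silberstein, Coornaert, and Phung. We also remove the finite generation and soficity hypotheses from their nilpotency theorems for linear cellular automata.
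\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a group $G$ and a set $A$, the \emph{alphabet}. The group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A \emph{subshift} is a $G$-invariant subset of $A^G$ which is closed in the prodiscrete topology. For $X\subset A^G$ and $F\subset G$ we write $X_F=\{x|_F:x\in X\}$. A subshift is \emph{of finite type}, or an \emph{SFT}, if it has the form
\[
\Sigma(D,P)=\{x\in A^G:(g^{-1}x)|_D\in P\text{ for all }g\in G\}
\]
with $D\subset G$ finite and $P\subset A^D$. A group is \emph{Noetherian} if all its subgroups are finitely generated. For rings, Noetherian means left Noetherian.

Algebraic structure often forces a subshift to be of finite type. Kitchens \cite{kitchens} proved this for group shifts over $\Z$, and Sobottka \cite{sobottka} treated quasigroup shifts over $\Z$. Lattice and Boolean shifts were studied by Salo and T\"orm\"a \cite{salo-torma}. Over polycyclic-by-finite groups, the result holds for compact Lie alphabets by work of Kitchens and Schmidt \cite{ks}, \cite[Theorem 4.2]{schmidt}, and for algebraic groups by work of Phung \cite{phung}. In the other direction, Salo \cite{salo} showed that every non-Noetherian group carries a group shift which is not an SFT, and left open the characterization of the groups that carry none.

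For linear subshifts there is an exact criterion, due to Ceccherini-Silberstein, Coornaert, and Phung \cite[Theorem 1.3]{ccp}. Given a countable group $G$ and a field $K$, all linear subshifts over $G$ with finite-dimensional alphabet are SFTs if and only if $K[G]$ is Noetherian. Its proof rests on the duality between subshifts and left ideals, which is unavailable for nonabelian alphabets. We extend the criterion to the following four kinds of alphabets. Here an \emph{algebra} is a nonempty set with any family of finitary operations.
\begin{itemize}
\item[(F)] $A$ is a finite algebra. A subset of $A^n$ is \emph{admissible} if it is closed under the operations.
\item[(V)] $A$ is a finite-dimensional \emph{$K$-algebra}, by which we mean a vector space over a field $K$ with a possibly empty family of multilinear operations of positive arities. The admissible subsets are the subspaces closed under the operations.
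\item[(L)] $A$ is a compact Lie group. The admissible subsets are the closed subgroups.
\item[(A)] $A$ is an algebraic group over an algebraically closed field $K$, identified with its group of $K$-points. The admissible subsets are the Zariski closed subgroups.
\end{itemize}
A \emph{morphism} is a homomorphism, required to be continuous in kind (L) and regular in kind (A). A \emph{section} of $A$ is the image of a nonempty admissible subset of $A$ under a morphism.

A subshift $\Sigma$ is \emph{admissible} if $\Sigma_F$ is admissible for every finite $F\subset G$. In kinds (F) and (V) this just says that $\Sigma$ is closed under the cellwise operations. In kind (L) it says that $\Sigma$ is a subgroup which is closed in the compact product topology. We say that $G$ is of \emph{$A$-Markov type} if, for every $d\geq1$, every admissible subshift of $(A^d)^G$ is an SFT.

A \emph{Mal'cev term} of an algebra is a ternary composite $m$ of its operations such that
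\[
m(a,b,b)=a=m(b,b,a)\qquad\text{for all }a,b.
\]
Groups, rings, modules, and quasigroups have one. A congruence $\theta$ of such an algebra $B$ is \emph{abelian} if $m$ is a homomorphism from the subalgebra $\{(a,b,c):a\,\theta\,b\,\theta\,c\}$ of $B^3$ to $B$. If $A$ is finite and has a Mal'cev term, let $\PP(A)$ be the set of primes that divide the size of some class of some abelian congruence of a section of $A$. For a finite group, $\PP(A)$ is the set of prime divisors of $|A|$.

Our main result settles the case of finite alphabets, with no assumption on the operations.

\begin{theorem}\label{t:finite}
Let $G$ be an infinite group and let $A$ be a finite algebra with at least two elements. Then $G$ is of $A$-Markov type if and only if the following three conditions hold:
\begin{enumerate}[\rm (1)]
\item $A$ has a Mal'cev term;
\item $G$ is Noetherian;
\item $\F_p[G]$ is Noetherian for every $p\in\PP(A)$.
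\end{enumerate}
\end{theorem}

Polycyclic-by-finite groups satisfy (2), and they satisfy (3) by Hall's theorem \cite{hall}. We deduce the following, which to our knowledge is new even for $G=\Z^2$.

\begin{corollary}
Let $G$ be an infinite polycyclic-by-finite group and let $A$ be a finite algebra. Then $G$ is of $A$-Markov type if and only if $A$ has a Mal'cev term.
\end{corollary}

Call a $K$-algebra \emph{null} if it is nonzero and all its multilinear operations of arity at least $2$ vanish. When there are no multilinear operations, the next statement is the theorem of \cite{ccp} quoted above.

\begin{theorem}\label{t:algebras}
Let $G$ be a group and let $A\neq0$ be a finite-dimensional $K$-algebra.
\begin{enumerate}[\rm (i)]
\item If $A$ has a null section, then $G$ is of $A$-Markov type if and only if $K[G]$ is Noetherian.
\item If $A$ has no null section, then $G$ is of $A$-Markov type if and only if $G$ is Noetherian.
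\end{enumerate}
\end{theorem}

Call a group $S$ of kind (L) or (A) \emph{elementary} if it appears in the following table, which also defines a ring $\Lambda_S$.
\begin{center}
\begin{tabular}{l|l}
$S$ & $\Lambda_S$\\ \hline
cyclic of prime order $\ell$ & $\F_\ell$\\
the circle & $\Z$\\
$\Ga$ & $K$\\
$\Gm$ or a simple abelian variety & $\Z[1/p]$ if $\operatorname{char}K=p>0$ and $S$ has no point of order $p$,\\
& and $\Z$ otherwise
\end{tabular}
\end{center}

\begin{theorem}\label{t:groups}
Let $G$ be a group and let $A$ be a compact Lie group or an algebraic group. Then $G$ is of $A$-Markov type if and only if $\Lambda_S[G]$ is Noetherian for every elementary section $S$ of $A$.
\end{theorem}

This identifies the three classes of groups introduced by Salo \cite{salo} (weak Markov property), Schmidt \cite[Definition 4.1]{schmidt} (Markov type), and Phung \cite{phung} (algebraic Markov type).

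\begin{corollary}\label{c:classes}
A group $G$ is of $A$-Markov type
\begin{enumerate}[\rm (i)]
\item for all finite groups $A$ if and only if $\F_p[G]$ is Noetherian for all primes $p$;
\item for all compact Lie groups $A$, or equivalently for a single one of positive dimension, if and only if $\Z[G]$ is Noetherian;
\item for all algebraic groups $A$ over $K$ if and only if $\Z[G]$ and $K[G]$ are Noetherian.
\end{enumerate}
\end{corollary}

These criteria are ring-theoretic. We do not decide whether a group with a Noetherian group ring must be polycyclic-by-finite; see Section \ref{ss:baer}.

We turn to endomorphisms. A \emph{cellular automaton}, or \emph{CA}, is a map of the form $\tau(x)(g)=\mu((g^{-1}x)|_D)$, where $D\subset G$ is finite and $\mu\colon A^D\to A'$. It is \emph{admissible} if $\mu$ is a morphism, and \emph{linear} if $\mu$ is linear. If $\tau$ maps $\Sigma$ into itself, its \emph{limit set} is $\Omega(\tau)=\bigcap_n\tau^n(\Sigma)$. It is \emph{stable} if $\Omega(\tau)=\tau^n(\Sigma)$ for some $n$.

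The results below were proved in \cite[Theorems 1.5, 1.8, 1.9 and Corollaries 1.6, 1.10]{ccp} assuming that $G$ is finitely generated or that $\Sigma$ is linear-sofic. There, (iii) and the assertion on pointwise nilpotency also require $\Sigma$ to be mixing.

\begin{theorem}\label{t:nilpotent}
Let $G$ be any group, let $A$ be a finite-dimensional vector space, let $\Sigma\subset A^G$ be any linear subshift, and let $\tau\colon\Sigma\to\Sigma$ be a linear CA.
\begin{enumerate}[\rm (i)]
\item If $\Omega(\tau)$ is finite-dimensional, then $\tau$ is stable.
\item $\tau$ is nilpotent if and only if it is pointwise nilpotent, if and only if $\Omega(\tau)=\{0\}$.
\item If $\Sigma$ is topologically transitive and $\Omega(\tau)$ is finite-dimensional, then $\tau$ is nilpotent.
\end{enumerate}
\end{theorem}

Section \ref{s:prelim} collects standard tools. Section \ref{s:critical} contains the main argument: two nested subshifts are compared on a smallest window that distinguishes them. This yields either an increasing chain of subgroups of $G$ or a decreasing chain of abelian group shifts over a subgroup of $G$. The theorems are proved in Section \ref{s:proofs}, and Section \ref{s:examples} contains examples and remarks.

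\section{Preliminaries}\label{s:prelim}

\subsection{The descending chain condition}
We say that $A$ \emph{satisfies DCC} (over $G$) if every decreasing sequence of admissible subshifts of $A^G$ stabilizes. The results of this subsection are known for the alphabets treated in \cite{ccp,phung,salo,schmidt}. We give proofs covering our four kinds at once.

In kind (F), call every subset of $A^n$ a \emph{flat}. In the other kinds, a flat is either empty or a left coset of an admissible subgroup. Flats satisfy the descending chain condition. Both flats and admissible subsets are preserved by finite intersections, and by images and preimages under morphisms. Given a set $\WW$ of pairs $(F,W)$, with $F\subset G$ finite and $W\subset A^F$ a flat, put
\[
X(\WW)=\{x\in A^G:x|_F\in W\text{ for all }(F,W)\in\WW\}.
\]

\begin{lemma}\label{l:compact}
Let $G$ be countable. For every finite $D\subset G$ there is a finite $\VV\subset\WW$ such that $X(\WW)_D=X(\VV)_D$.
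\end{lemma}

\begin{proof}
The flats $X(\VV)_D$, for $\VV\subset\WW$ finite, form a downward directed family, so there is a least one, $Y_D$. If $D\subset D'$, a single $\VV$ realizes both $Y_D$ and $Y_{D'}$, so $Y_{D'}$ projects onto $Y_D$. Extending along an exhaustion of $G$, we see that each element of $Y_D$ is the restriction of some $x$ with $x|_F\in Y_F$ for all finite $F$. Since $Y_F\subset W$ for $(F,W)\in\WW$, we have $x\in X(\WW)$. Thus $Y_D\subset X(\WW)_D$, and the other inclusion is clear.
\end{proof}

\begin{lemma}\label{l:closure}
Let $G$ be countable. If $X(\WW)$ is $G$-invariant and all the sets $W$ are admissible, then $X(\WW)$ is an admissible subshift. Intersections of admissible subshifts, and their images and preimages under admissible CAs, are admissible subshifts.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{l:compact}, and it covers intersections and preimages. The finite restrictions of an image $\tau(\Sigma)$ are clearly admissible. Let $y$ lie in the closure of $\tau(\Sigma)$. The conditions $x|_F\in\Sigma_F$ (for $F$ finite) and $\tau(x)(g)=y(g)$ (for $g\in G$) are given by flats, and any finitely many of them have a common solution. By Lemma \ref{l:compact} they all do, so $y\in\tau(\Sigma)$.
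\end{proof}

\begin{proposition}\label{p:dcc}
Let $G$ be any group and suppose $|A|\geq2$. Every admissible subshift of $A^G$ is an SFT if and only if $A$ satisfies DCC. In this case $G$ is Noetherian.
\end{proposition}

\begin{proof}
For a subgroup $H$, let $\Delta(H)$ be the admissible subshift of configurations that are constant on each coset $gH$. The map $H\mapsto\Delta(H)$ is strictly decreasing, so DCC forces $G$ to be Noetherian. If $\Delta(H)=\Sigma(D,P)$ and $H'=\langle H\cap D^{-1}D\rangle$, then $\Delta(H')_D=\Delta(H)_D\subset P$. Hence $\Delta(H')\subset\Delta(H)$, and $H=H'$ is finitely generated. So either condition makes $G$ Noetherian, and we may assume that $G$ is countable.

An admissible subshift $\Sigma$ is the decreasing intersection of the admissible SFTs $\Sigma(D,\Sigma_D)$, where $D$ runs through an exhaustion of $G$. Under DCC it equals one of them. Conversely, let $(\Sigma_n)$ be a decreasing sequence of admissible subshifts whose intersection $\Sigma$ equals $\Sigma(D,P)$. By Lemma \ref{l:compact}, $(\Sigma_n)_D=\Sigma_D\subset P$ for some $n$, and then $\Sigma_n=\Sigma$.
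\end{proof}

\begin{lemma}\label{l:extension}
Let $G$ be countable. If $A$ satisfies DCC, so does every section of $A$. In kinds {\rm(V), (L), (A)}, if $f\colon A\to A'$ is a morphism and both $\ker f$ and $A'$ satisfy DCC, then so does $A$. In particular, in these kinds $G$ is of $A$-Markov type if and only if $A$ satisfies DCC.
\end{lemma}

\begin{proof}
For the first assertion, take preimages. For the second, let $\tau$ apply $f$ in each cell, and let $(\Sigma_n)$ be decreasing. By Lemma \ref{l:closure}, the sequences $\tau(\Sigma_n)$ and $\Sigma_n\cap\ker\tau$ stabilize. Two nested subgroups with the same image under $\tau$ and the same intersection with $\ker\tau$ are equal. Finally, apply this to the projections $A^d\to A^{d-1}$ and use Proposition \ref{p:dcc}.
\end{proof}

\subsection{Group rings}
Let $\Lambda\neq0$ be a commutative ring with $\Lambda[G]$ Noetherian. Then $\Lambda[H]$ is Noetherian for every subgroup $H$, because $\Lambda[G]J\cap\Lambda[H]=J$ for each left ideal $J$ of $\Lambda[H]$. Also $G$ is Noetherian, as one sees from the left ideals generated by the sets $\{h-1:h\in H\}$.

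Let $E$ be a ring and $S$ a left $E$-module. For $\alpha\in E[G]$ and $x\in S^G$ put
\[
\langle\alpha,x\rangle=\sum_{g\in G}\alpha(g)x(g).
\]
We have $\langle g\alpha,x\rangle=\langle\alpha,g^{-1}x\rangle$. So the annihilator $\Sigma^\perp$ of a subshift is a left ideal, and the annihilator $J^\perp$ of a left ideal is a subshift.

\begin{lemma}\label{l:duality}
\begin{enumerate}[\rm (i)]
\item If $\Sigma\subset S^G$ is a subshift and each $\Sigma_F$, for $F$ finite, is the common kernel of a subset of $E^F$, then $\Sigma^{\perp\perp}=\Sigma$.
\item If $S$ is injective and contains a copy of every simple $E$-module, then $J^{\perp\perp}=J$ for every left ideal $J\subset E[G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\notin\Sigma$, then $x|_F\notin\Sigma_F$ for some finite $F$, so some $\alpha\in\Sigma^\perp$ does not vanish at $x$.

(ii) If $\alpha\notin J$, map the $E$-module generated by $\alpha+J$ onto a simple submodule of $S$, and extend this map to $E[G]/J$. The result has the form $\langle\cdot,x\rangle$, with $x\in J^\perp$ and $\langle\alpha,x\rangle\neq0$.
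\end{proof}

\subsection{Commutators}
Let $B$ be an algebra, finite or not, with a Mal'cev term $m$. Write $0$ for the equality congruence. We use the following properties of the commutator $[\alpha,\beta]$ of two congruences \cite[Chapters 4 and 5]{fm}.
\begin{itemize}
\item[(C1)] $[\alpha,\beta]=[\beta,\alpha]\subset\alpha\cap\beta$, and the commutator distributes over arbitrary joins. Hence for each $\theta$ there is a largest congruence $\nu$ with $[\nu,\theta]=0$, the \emph{centralizer} of $\theta$.
\item[(C2)] If $f$ is a surjective homomorphism, then $f(\alpha)=\{(f(u),f(v)):u\,\alpha\,v\}$ is a congruence and $f([\alpha,\beta])=[f(\alpha),f(\beta)]$.
\item[(C3)] For $\theta\subset\nu$, one has $[\nu,\theta]=0$ if and only if $m$ is a homomorphism on the subalgebra $\{(b,a,c):b\,\theta\,a\,\nu\,c\}$ of $B^3$. In particular, $\theta$ is abelian if and only if $[\theta,\theta]=0$.
\item[(C4)] Each class of an abelian congruence, with any of its elements as zero, is an abelian group in which $m(a,b,c)=a-b+c$.
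\end{itemize}

\section{Critical windows}\label{s:critical}

Throughout this section, $B$ and $C$ are algebras of the same signature with a common Mal'cev term $m$. We fix a minimal nonzero congruence $\theta$ of $B$, with centralizer $\nu$. Let
\[
\rho\colon(B\times C)^G\to(B/\theta\times C)^G
\]
be the natural map, and let $\pi_g(x)\in B$ be the first component of $x(g)$. For a subset $Y$ of the target of $\rho$, let $\FF(Y)$ be the set of subshifts $\Sigma\subset(B\times C)^G$ which are closed under the operations and satisfy
\[
\rho(\Sigma)=Y\quad\text{and}\quad\pi_g(\Sigma)=B\ \text{ for all }g\in G.
\]

\subsection{A smallest window separating two subshifts}
The following lemma adapts to our setting the analysis of critical relations by Kearnes and Szendrei \cite{ksz}. For powers of a simple group, it is the classical description of subdirect products by diagonals.

\begin{lemma}\label{l:critical}
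Let $\Sigma'\subsetneq\Sigma$ belong to $\FF(Y)$. There is a nonempty finite set $F\subset G$ with the following properties. Let $U'\subset U\subset B^F\times Y$ be the images of $\Sigma'$ and $\Sigma$ under $x\mapsto((\pi_g(x))_{g\in F},\rho(x))$. Let $u[g,b]$ denote the result of replacing the $g$-coordinate $\pi_g(u)$ of $u$ by $b$.
\begin{enumerate}[\rm (i)]
\item If $u\in U$, $g\in F$, and $b\,\theta\,\pi_g(u)$, then $u[g,b]\in U$.
\item If $u\in U$ and $g\in F$, there is exactly one $b$ such that $u[g,b]\in U'$.
\item If $|F|\geq3$, then $\theta$ is abelian.
\item For $g,h\in F$, the congruences $\pi_g^{-1}(\nu)$ and $\pi_h^{-1}(\nu)$ of $U'$ coincide.
\end{enumerate}
Every left translate of $F$ has the same properties.
\end{lemma}

\begin{proof}
If $U'=U$ for all finite $F$, then $\Sigma'$ is dense in $\Sigma$, which is impossible. Choose $F$ minimal such that $U'\neq U$. It is nonempty, because $\rho(\Sigma')=\rho(\Sigma)$. Minimality gives the existence of $b$ in (ii).

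For $T\in\{U,U'\}$ and $P\subset F$, let $\psi^T_P$ be the congruence of $T$ formed by the pairs which agree on $Y$ and on $F\setminus P$. By (C2), $\pi_g(\psi_P^T)$ is a congruence of $B$. It lies in $\theta$, since the $Y$-coordinate records all $\theta$-classes.

Suppose that $\psi^T_{\{g\}}\neq0$. Then $\pi_g(\psi^T_{\{g\}})=\theta$ by minimality of $\theta$. Given $u\in T$ and $b\,\theta\,\pi_g(u)$, choose $(v,v')\in\psi^T_{\{g\}}$ with $\pi_g(v)=\pi_g(u)$ and $\pi_g(v')=b$. We obtain
\begin{equation}\label{e:substitution}
u[g,b]=m(u,v,v')\in T.
\end{equation}
Now take $s\in U\setminus U'$. It differs only at $g$ from some element of $U'$. Hence $\psi^U_{\{g\}}\neq0$, and \eqref{e:substitution} gives (i). Also $\psi^{U'}_{\{g\}}=0$, for otherwise \eqref{e:substitution} would put $s$ in $U'$. This gives the uniqueness in (ii).

Write $\psi_P=\psi_P^{U'}$. For distinct $g,h\in F$ we have
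\begin{equation}\label{e:pair}
\pi_g(\psi_{\{g,h\}})=\theta.
\end{equation}
Indeed, given $a\,\theta\,b$, choose $u\in U'$ with $\pi_g(u)=a$. By (i) and (ii), the element $u[g,b]$ can be changed at $h$ so as to lie in $U'$.

If $g,h,k\in F$ are distinct, then $[\psi_{\{g,h\}},\psi_{\{g,k\}}]\subset\psi_{\{g\}}=0$ by (C1). Applying $\pi_g$ and using (C2) and \eqref{e:pair}, we get $[\theta,\theta]=0$. This proves (iii).

For (iv), let $g\neq h$, and put $\gamma=\pi_g^{-1}(\nu)$ and $\beta=[\gamma,\psi_{\{g,h\}}]$. Then $\beta\subset\psi_{\{g,h\}}$ and $\pi_g(\beta)=[\nu,\theta]=0$. Hence $\beta\subset\psi_{\{h\}}=0$. Applying $\pi_h$ gives $[\pi_h(\gamma),\theta]=0$, that is, $\gamma\subset\pi_h^{-1}(\nu)$. The other inclusion follows by symmetry.

The last assertion follows from the $G$-invariance of $\Sigma$ and $\Sigma'$.
\end{proof}

\subsection{The nonabelian case}

\begin{proposition}\label{p:nonabelian}
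If $\theta$ is not abelian and $G$ is Noetherian, then every decreasing sequence in $\FF(Y)$ stabilizes.
\end{proposition}

\begin{proof}
For $\Sigma\in\FF(Y)$ and $g\in G$ put
\[
\kappa_g(\Sigma)=\{(x,x')\in\Sigma^2:\rho(x)=\rho(x'),\ \pi_g(x)=\pi_g(x')\}.
\]
We have $\kappa_g(\Sigma)=g\kappa_1(\Sigma)$. Thus $L(\Sigma)=\{g:\kappa_g(\Sigma)=\kappa_1(\Sigma)\}$ is a subgroup of $G$. If $\Sigma'\subset\Sigma$, then $L(\Sigma)\subset L(\Sigma')$.

Let $\Sigma'\subsetneq\Sigma$, and let $F$ be given by Lemma \ref{l:critical}. By part (iii), $|F|\leq2$.

Suppose that $F=\{g\}$. By part (ii), $\rho(x)$ determines $\pi_g(x)$ for $x\in\Sigma'$. By invariance, $\rho$ is injective on $\Sigma'$. Hence $\Sigma'$ is a minimal element of $\FF(Y)$.

Suppose that $F=\{g,h\}$ with $g\neq h$. Part (ii) gives $\kappa_g(\Sigma')=\kappa_h(\Sigma')$, while part (i) gives $\kappa_g(\Sigma)\neq\kappa_h(\Sigma)$. Hence $g^{-1}h\in L(\Sigma')\setminus L(\Sigma)$.

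An infinite strictly decreasing sequence in $\FF(Y)$ would therefore produce an infinite strictly increasing sequence of subgroups of $G$.
\end{proof}

\subsection{The abelian case}
Here the fibers of $\rho$ are affine, but they vary with the base point and are not shift invariant. We show that they are controlled by finitely many abelian group shifts over a subgroup of $G$.

\begin{proposition}\label{p:abelian}
Suppose that $B$ and $C$ are finite, that $\theta$ is abelian, and that $\F_p[G]$ is Noetherian for every prime $p$ dividing the size of a $\theta$-class. Then every decreasing sequence in $\FF(Y)$ stabilizes.
\end{proposition}

\begin{proof}
We may assume that $\FF(Y)\neq\varnothing$, so that $Y$ is $G$-invariant.

\smallskip\noindent
\emph{Step 1: the subgroups $H$ and $H_0$.}
Since $\theta\subset\nu$, each $y\in Y$ has an image $\bar y\in(B/\nu)^G$. Put
\[
\lambda_g=\{(y,y')\in Y^2:\bar y(g)=\overline{y'}(g)\}=g\lambda_1,
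\]
and let $H=\{g\in G:\lambda_g=\lambda_1\}$. This is a subgroup which depends only on $Y$. Each element of the set
\[
Z=\{\bar y|_H:y\in Y\}\subset(B/\nu)^H
\]
is determined by its value at $1$. So $Z$ is a finite $H$-invariant set, and some subgroup $H_0$ of finite index in $H$ fixes it pointwise. We say that $x\in\rho^{-1}(Y)$ has \emph{type} $z\in Z$ if $\overline{\rho(x)}|_H=z$.

For each $\nu$-class $t$, choose $o_t\in t$. Let $M_t$ be the $\theta$-class of $o_t$, regarded as an abelian group with zero $o_t$. For $z\in Z$ put $M(z)=\prod_{h\in H}M_{z(h)}$. As $H_0$ fixes $z$, it acts on $M(z)$ by shifting. A choice of representatives $h_1,\dots,h_r$ for $H_0\backslash H$ identifies $M(z)$ with the full shift $M^{H_0}$, where $M=\prod_iM_{z(h_i)}$.

The Pontryagin dual of $M^{H_0}$ has a finite filtration with factors $\F_p[H_0]$, where $p$ divides $|M|$. It is therefore a Noetherian $\Z[H_0]$-module. Hence the closed $H_0$-invariant subgroups of $M(z)$ satisfy the descending chain condition.

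\smallskip\noindent
\emph{Step 2: linearizing the fibers.}
Let $b,b_1,b_2,b_3$ be $\theta$-related to $a$, and let $c,o$ be $\nu$-related to $a$. Apply (C3) to the triples $(b,a,c)$, $(a,a,c)$, $(a,a,o)$, and then to the triples $(b_i,a,o)$. This gives
\begin{align}
m(m(b,a,c),c,o)&=m(b,a,o),\label{e:transport}\\
m\bigl(m(b_1,a,o),m(b_2,a,o),m(b_3,a,o)\bigr)&=m(m(b_1,b_2,b_3),a,o).\label{e:affine}
\end{align}
A special case of \eqref{e:transport} is $m(m(b,a,o),o,a)=b$. So the map $b\mapsto m(b,a,o)$ is injective on the $\theta$-class of $a$.

For $x,x'$ of type $z$ with $\rho(x)=\rho(x')$, define $\delta(x,x')\in M(z)$ by
\[
\delta(x,x')(h)=m(\pi_h(x'),\pi_h(x),o_{z(h)}).
\]
For $\Sigma\in\FF(Y)$, let $V_z(\Sigma)$ be the set of all these elements with $x,x'\in\Sigma$. It is $H_0$-invariant. We claim that, for \emph{every} $w\in\Sigma$ of type $z$,
\begin{equation}\label{e:fiber}
V_z(\Sigma)=\{\delta(w,w'):w'\in\Sigma,\ \rho(w')=\rho(w)\}.
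\end{equation}
Indeed, given $x,x'$ as above, put $w'=m(x',x,w)\in\Sigma$. Then $\rho(w')=\rho(w)$, and $\delta(w,w')=\delta(x,x')$ by \eqref{e:transport}.

By \eqref{e:fiber}, $V_z(\Sigma)$ is a continuous image of a compact set, and it contains $0=\delta(w,w)$. By \eqref{e:affine} it is closed under $m$. Thus it is a closed $H_0$-invariant subgroup of $M(z)$.

\smallskip\noindent
\emph{Step 3: the groups $V_z$ detect strict inclusions.}
Let $\Sigma'\subsetneq\Sigma$ belong to $\FF(Y)$, and let $F$ be given by Lemma \ref{l:critical}. Since $U'$ maps onto $Y$, part (iv) gives $\lambda_g=\lambda_h$ for all $g,h\in F$. After translating $F$, we may assume that $F\subset H$.

Choose $g\in F$, distinct elements $a\,\theta\,b$, and $w\in\Sigma'$ with $\pi_g(w)=a$. Let $z$ be the type of $w$. By part (i), there is $w'\in\Sigma$ with $\rho(w')=\rho(w)$, $\pi_g(w')=b$, and $\pi_h(w')=\pi_h(w)$ for $h\in F\setminus\{g\}$.

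Suppose that $\delta(w,w')\in V_z(\Sigma')$. By \eqref{e:fiber}, $\delta(w,w')=\delta(w,w'')$ for some $w''\in\Sigma'$ with $\rho(w'')=\rho(w)$. By the injectivity noted in Step 2, $\pi_h(w'')=\pi_h(w')$ for all $h\in H$. So the images of $w$ and $w''$ in $U'$ differ exactly at $g$, contrary to part (ii). Hence $V_z(\Sigma')\subsetneq V_z(\Sigma)$.

Along a decreasing sequence $(\Sigma_n)$ in $\FF(Y)$, the finitely many sequences $(V_z(\Sigma_n))_n$ stabilize by Steps 1 and 2. By Step 3, so does $(\Sigma_n)$.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection*{Proof of Theorem \ref{t:finite}}
\emph{Sufficiency.} Assume (1)--(3). This half of the proof does not use that $G$ is infinite. By Proposition \ref{p:dcc}, it suffices to show that every product $B_1\times\dots\times B_d$ of sections of $A$ satisfies DCC. We argue by induction on $\sum_i|B_i|$.

If all $B_i$ are singletons, there is nothing to prove. Otherwise we may assume that $B=B_1$ has at least two elements. Let $C$ be the product of the other factors, a singleton if $d=1$. Let $(\Sigma_n)$ be a decreasing sequence of nonempty admissible subshifts of $(B\times C)^G$.

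If $B'=\pi_1(\Sigma_n)$ is a proper subalgebra of $B$ for some $n$, then the tail of the sequence lies in $(B'\times C)^G$, and the induction hypothesis applies. Otherwise, choose a minimal nonzero congruence $\theta$ of $B$. By induction, the sequence $\rho(\Sigma_n)$ is eventually constant, say equal to $Y$. The tail of $(\Sigma_n)$ then lies in $\FF(Y)$, and it stabilizes by Proposition \ref{p:nonabelian} or Proposition \ref{p:abelian}.

\smallskip
\emph{Necessity of} (1). We use Mal'cev's classical description of his term. Let $T\subset A^{A\times A}$ be the subalgebra generated by the two projections $e_1,e_2\colon A\times A\to A$. Let $R\subset T^2$ be generated by $(e_1,e_1)$, $(e_2,e_1)$, and $(e_2,e_2)$. Then $(e_1,e_2)\in R$ if and only if some term $m$ satisfies $m(e_1,e_2,e_2)=e_1$ and $m(e_1,e_1,e_2)=e_2$, that is, if and only if $A$ has a Mal'cev term. Suppose that it has none, and put
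\[
\Sigma=\{(x,y)\in T^G\times T^G:(x(g),y(h))\in R\text{ for all }g,h\in G\}.
\]
This is an admissible subshift of $(A^d)^G$ with $d=2|A|^2$.

Suppose that $\Sigma=\Sigma(D,P)$. As $G$ is infinite, there is $s\notin D^{-1}D$. Let $x$ equal $e_1$ at $1$ and $e_2$ elsewhere. Let $y$ equal $e_2$ at $s$ and $e_1$ elsewhere. Then $(x,y)\notin\Sigma$. On the other hand, $(x,e_1)$ and $(e_2,y)$ belong to $\Sigma$, where $e_i$ now denotes a constant configuration. Every translate $gD$ misses $s$ or $1$, so $(x,y)$ agrees on it with one of these two configurations. Hence $(x,y)\in\Sigma(D,P)$, a contradiction.

\smallskip
\emph{Necessity of} (2) \emph{and} (3). Condition (2) follows from Proposition \ref{p:dcc}. Let $\theta$ be an abelian congruence of a section $B$ of $A$, and let $M$ be a $\theta$-class whose size is divisible by $p$. By Lemma \ref{l:extension}, $B$ satisfies DCC.

Let $I$ be the augmentation ideal of $\F_p[G]$. For a left ideal $J\subset I$, let $\tilde J$ be the set of $\alpha\in\Z[G]$ of augmentation zero whose reduction lies in $J$. It is a left ideal which maps onto $J$. Let $\Sigma(J)$ consist of the $x\in B^G$ which take all their values in a single $\theta$-class and satisfy $\langle\alpha,x\rangle=0$ in that class for all $\alpha\in\tilde J$.

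By (C4), the expression $x(1)+\langle\alpha,x\rangle$ is obtained from finitely many values of $x$ by iterating $m$, in a way that depends only on $\alpha$. So the condition $\langle\alpha,x\rangle=0$ is an equation in $m$. It does not depend on the choice of zero, and by (C3) it is preserved by the operations. Thus $\Sigma(J)$ is an admissible subshift.

Embed $\F_p$ in the group $M$. If $J\subsetneq J'\subset I$, Lemma \ref{l:duality}(ii) gives a configuration in $\F_p^G$ that lies in $\Sigma(J)$ but not in $\Sigma(J')$. So $I$ is a Noetherian module. Since $I$ has codimension one, $\F_p[G]$ is Noetherian. \hfill$\Box$

\medskip
The next two proofs use the following consequence of Section \ref{s:critical}.

\begin{lemma}\label{l:simple}
Let $G$ be Noetherian. Let $A$ be an alphabet of kind {\rm(V), (L),} or {\rm(A)} which, as an abstract algebra, is simple and not abelian. If every proper admissible subgroup of $A$ satisfies DCC, then so does $A$.
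\end{lemma}

\begin{proof}
Let $(\Sigma_n)$ be a decreasing sequence of admissible subshifts. If $(\Sigma_n)_{\{1\}}\neq A$ for some $n$, the hypothesis applies to its tail. Otherwise, apply Proposition \ref{p:nonabelian} with $B=A$, $\theta=A\times A$, and $C$ a singleton.
\end{proof}

\subsection*{Proof of Theorem \ref{t:algebras}}
Each condition in the statement implies that $G$ is Noetherian, so we may assume this. In particular, $G$ is countable.

(i) If $K[G]$ is Noetherian, all linear subshifts of $(A^d)^G$ are SFTs by \cite[Theorem 1.3]{ccp}. Conversely, suppose that $A$ satisfies DCC, and let $M$ be a null section. For every linear subshift $V\subset K^G$, the subshift $V\otimes M\subset K^G\otimes M=M^G$ is admissible. Thus the linear subshifts of $K^G$ satisfy the descending chain condition, and $K[G]$ is Noetherian by Lemma \ref{l:duality}(ii).

(ii) We prove DCC by induction on $\dim A$. If $A$ has a proper nonzero ideal, we apply Lemma \ref{l:extension}. Otherwise $A$ is simple. If it were abelian, then $a-b+c$ would define a homomorphism $A^3\to A$, so every operation $f$ would be additive on tuples. For arity $k\geq2$ this gives
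\[
f(a_1,\dots,a_k)=f(a_1,0,\dots,0)+f(0,a_2,\dots,a_k)=0,
\]
and $A$ would be null. So Lemma \ref{l:simple} applies. \hfill$\Box$

\subsection*{Proof of Theorem \ref{t:groups}}
We may assume that $A$ is nontrivial. It then has an elementary section, so either condition in the statement makes $G$ Noetherian, hence countable.

\smallskip
\emph{Necessity.} An elementary group $S$ is a $\Lambda_S$-module. It is injective, because either $\Lambda_S$ is a field or $S$ is divisible and $\Lambda_S$ is a principal ideal domain. It contains every simple $\Lambda_S$-module. Moreover, every element of $\Lambda_S[G]$ is, up to a unit of $\Lambda_S$, given by a morphism. By Lemmas \ref{l:closure} and \ref{l:duality}(ii), the map $J\mapsto J^\perp$ sends strictly increasing sequences of left ideals of $\Lambda_S[G]$ to strictly decreasing sequences of admissible subshifts of $S^G$. Now use Lemma \ref{l:extension}.

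\smallskip
\emph{Sufficiency: reduction to elementary groups.} The hypothesis passes to sections of $A$. We prove DCC by induction on $\dim A$. Finite groups are covered by the sufficiency part of Theorem \ref{t:finite}. By Lemma \ref{l:extension}, we may then assume that $A$ is connected of positive dimension, and that all its proper closed normal subgroups are finite. These subgroups are central.

Suppose that $A$ is not abelian. Its center $N$ is finite. The group $A/N$ is not abelian, since $[A,A]$ is connected and nontrivial, and it has no proper nontrivial closed normal subgroup. Such a group is abstractly simple. For compact groups see \cite[Chapter 9]{hm}. An algebraic group of this kind is affine by Chevalley's structure theorem, and \cite[\S29.5]{humphreys} applies. The proper closed subgroups of $A/N$ have smaller dimension. Hence $A/N$ satisfies DCC by Lemma \ref{l:simple}, and so does $A$ by Lemma \ref{l:extension}.

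Suppose that $A$ is abelian. All its proper closed subgroups are finite. So $A$ is the circle or, by Chevalley's theorem again, $\Ga$, $\Gm$, or a simple abelian variety. Write $\Lambda=\Lambda_A$.

\smallskip
\emph{The circle and $\Gm$.} Every closed subgroup of $A^F$ is an intersection of kernels of characters, and the characters form $\Z^F\subset\Lambda^F$. By Lemma \ref{l:duality}(i), admissible subshifts are determined by their annihilators in the Noetherian ring $\Lambda[G]$. This gives DCC.

\smallskip
\emph{The group $\Ga$.} The quotient of $\Ga^F$ by a closed subgroup is a vector group \cite[\S3.4]{springer}. So Lemma \ref{l:duality}(i) applies with $E=\End(\Ga)$, and we need only show that $E[G]$ is Noetherian. In characteristic zero, $E=K$. In characteristic $p$, the ring $E$ is generated over $K$ by the Frobenius map $\phi$, and $E[G]$ is the skew polynomial ring $K[G][\phi;\sigma]$, where $\sigma$ raises coefficients to the power $p$. As $K$ is perfect, $\sigma$ is an automorphism. The Hilbert basis theorem \cite[Theorem 1.2.9]{mr} now applies.

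\smallskip
\emph{Simple abelian varieties.} The ring $\End(A)$ is an order in a finite-dimensional division algebra over $\Q$ \cite[\S19]{mumford}. We first make the standard reduction to a maximal order.

Let $E\supset\End(A)$ be a maximal order, and choose $c\geq1$ with $cE\subset\End(A)$. Let $\beta_1,\dots,\beta_k$ be a $\Z$-basis of $cE$. Then $f=(\beta_i)\colon A\to A^k$ is an isogeny onto its image $A'$. For $\gamma\in E$, write $\beta_i\gamma=\sum_jn_{ij}\beta_j$ with $n_{ij}\in\Z$. The matrix $(n_{ij})$ sends $f(ca)$ to $f((c\gamma)a)$. It therefore restricts to an endomorphism of $A'$, which corresponds to $\gamma$ under the isogeny. Thus $\End(A')\cong E$. Since $\ker f$ is finite and $\Lambda_{A'}=\Lambda$, Lemma \ref{l:extension} allows us to assume that $\End(A)=E$.

The ring $E'=\Lambda\otimes E$ acts on the abstract group $A$. The ring $E'[G]$ is Noetherian, being a finitely generated $\Lambda[G]$-module. Let $(\Sigma_n)$ be a decreasing sequence of admissible subshifts. After discarding finitely many terms, they all have the same annihilator $J\subset E'[G]$. The left ideal
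\[
J^*=\{\alpha\in E'[G]:k\alpha\in J\text{ for some integer }k\geq1\}
\]
has generators $\alpha_1,\dots,\alpha_r$, which we may take in $E[G]$. Choose an integer $q\geq1$ with $q\alpha_i\in J$ for all $i$, and define an admissible CA by
\[
\tau(x)(g)=(\langle\alpha_i,g^{-1}x\rangle)_{1\leq i\leq r}.
\]
Its kernel is $(J^*)^\perp$. The subshifts $\tau(\Sigma_n)$ have their values in the finite group $A[q]^r$, where $A[q]$ is the $q$-torsion of $A$. They stabilize by Theorem \ref{t:finite}. It remains to prove that $\ker\tau\subset\Sigma_n$ for all $n$.

Let $F\subset G$ be finite, and put $W=(\Sigma_n)_F$ and $P=J^*\cap E^F$. The $E$-module $E^F/P$ is finitely generated and $\Z$-torsion-free. Since $E$ is a maximal order, this module is projective \cite[\S21]{reiner}. So $P$ is generated by the rows of an idempotent matrix $e$. Its common kernel in $A^F$ is $\ker e=(1-e)A^F$, which is connected.

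By Poincar\'e's reducibility theorem, there is an endomorphism $u$ of $A^F$ whose kernel has the same identity component as $W$. A positive multiple of each row of $u$ vanishes on $W$, so these rows lie in $P$. Hence $\ker e\subset\ker u$, and by connectedness $\ker e\subset W$. We have shown that $(\ker\tau)_F\subset(\Sigma_n)_F$ for every finite $F$. As $\Sigma_n$ is closed, $\ker\tau\subset\Sigma_n$. \hfill$\Box$

\subsection*{Proof of Corollary \ref{c:classes}}
If $\Z[G]$ is Noetherian, so are $\F_\ell[G]$ and $\Z[1/p][G]$. Every compact Lie group of positive dimension contains a circle. Over every algebraically closed field there is an elementary group $S$ with $\Lambda_S=\Z$: take $\Gm$ in characteristic zero and an ordinary elliptic curve otherwise. All three statements now follow from Theorem \ref{t:groups}. \hfill$\Box$

\subsection*{Proof of Theorem \ref{t:nilpotent}}
Write $A=K^d$, so that $A^G$ is the dual vector space of $K[G]^d$. As $\Sigma$ is closed, it is the dual of the finitely generated $K[G]$-module $M=K[G]^d/\Sigma^\perp$. Since $\tau$ is a linear CA, it is the transpose of a module endomorphism $f$ of $M$. Linear algebra gives
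\begin{equation}\label{e:images}
\tau^n(\Sigma)=(\ker f^n)^\perp,\qquad\Omega(\tau)=N^\perp,\quad\text{where }N=\bigcup_n\ker f^n.
\end{equation}

(i) If $\Omega(\tau)$ is finite-dimensional, so is $M/N$. The map induced by $f$ on $M/N$ is injective, so its minimal polynomial $q$ satisfies $q(0)\neq0$. The finitely generated module $q(f)M$ lies in $N$. Hence $f^nq(f)=0$ for some $n$. If $f^{n+1}v=0$, then $0=q(f)f^nv=q(0)f^nv$. Thus $N=\ker f^n$, and $\tau$ is stable.

(ii) A nilpotent CA is pointwise nilpotent, and $\Omega(\tau)=\{0\}$ implies nilpotency by (i). Suppose that $\tau$ is pointwise nilpotent. Let $v\in M$, and let $W$ be the span of the vectors $f^nv$.

If $W$ were infinite-dimensional, these vectors would be linearly independent. Some $x\in\Sigma$ would then satisfy $\langle v,\tau^nx\rangle=\langle f^nv,x\rangle=1$ for all $n$, which is impossible. So finitely many elements of $\Sigma$ separate the points of $W$. Some $\tau^n$ kills all of them, and then $f^nv=0$. Thus $N=M$ and $\Omega(\tau)=\{0\}$.

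(iii) By (i), $\Omega(\tau)=\tau^n(\Sigma)$ for some $n$. It is a continuous equivariant image of $\Sigma$, hence topologically transitive. Being finite-dimensional, it restricts injectively to some finite subset of $G$, so it is discrete. The set $\{0\}$ is then open and invariant, with open complement. By transitivity, $\Omega(\tau)=\{0\}$, and (ii) applies. \hfill$\Box$

\section{Examples and final remarks}\label{s:examples}

\subsection{Two-element alphabets}
Let $G$ be infinite. Theorem \ref{t:finite} gives three different answers on the set $\{0,1\}$.
\begin{enumerate}[\rm (1)]
\item The two-element lattice has no Mal'cev term, since its terms are monotone. So $G$ is never of $A$-Markov type.
\item For the group $\Z/2\Z$, the condition is that $\F_2[G]$ be Noetherian.
\item The ring $\F_2$ has $\PP(A)=\varnothing$, so the condition is that $G$ be Noetherian. It is met by Olshanskii's infinite simple Noetherian groups \cite{olshanskii}, which are not polycyclic-by-finite.
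\end{enumerate}

\subsection{Stability}
If $G$ is of $A$-Markov type, Lemma \ref{l:closure} and Proposition \ref{p:dcc} show that every admissible CA mapping an admissible subshift of $A^G$ into itself is stable. In the linear case there is a converse.

\begin{proposition}
The algebra $K[G]$ is Noetherian if and only if, over the group $G\times\Z$, every linear CA of every linear subshift with finite-dimensional alphabet is stable.
\end{proposition}

\begin{proof}
Put $R=K[G]$ and $R'=K[G\times\Z]=R[s^{\pm1}]$. If $R$ is Noetherian, so is $R'$, and the kernels in \eqref{e:images} stabilize.

Otherwise, let $J_0\subsetneq J_1\subsetneq\cdots$ be left ideals of $R$. Put $u=s-1$ and $J=\sum_nR'J_nu^n$. The linear CA $\tau(x)=s^{-1}x-x$ of the subshift $J^\perp$ is the transpose of multiplication by $u$ on $R'/J$. The image of $J$ in $R'/R'u^n=\bigoplus_{i<n}Ru^i$ is $\bigoplus_{i<n}J_iu^i$. So each $\alpha\in J_n\setminus J_{n-1}$ satisfies $u^n\alpha\in J$ and $u^{n-1}\alpha\notin J$. By \eqref{e:images}, $\tau$ is not stable.
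\end{proof}

\subsection{The remaining problem}\label{ss:baer}
It is conjectured that a group with a Noetherian group ring is polycyclic-by-finite; see \cite[Section 6]{ccp} and \cite[Conjecture 4]{ahv}. We have neither proved nor disproved this. Our results show that the corresponding problems for nonlinear alphabets are instances of it. For example, by Corollary \ref{c:classes}, there is a group of Markov type in Schmidt's sense that is not polycyclic-by-finite if and only if the conjecture fails for $\Z[G]$.

\end{document}
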